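\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{prob}{Problem}

\newcommand{\bF}{\mathbb{F}} \newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}} \newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}} \newcommand{\bA}{\mathbb{A}}
\newcommand{\bL}{\mathbb{L}} \newcommand{\mO}{\mathcal{O}}
\newcommand{\mA}{\mathcal{A}} \newcommand{\mE}{\mathcal{E}}
\newcommand{\mI}{\mathcal{I}} \newcommand{\mV}{\mathcal{V}}
\DeclareMathOperator{\Wr}{Wr} \DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ex}{ex} \DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The Wronski map in every characteristic]{On the $PGL_2(q)$-orbits of subspaces of $PG(m,q)$ and the degree of the Wronski map in every characteristic}
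\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N15, 14G17, 51E20, 05E14}
\keywords{Rational normal curve, binary forms, Wronski map, Young tableaux}

\begin{abstract}
The lines of $PG(3,q)$ have been classified into $PGL_2(q)$-orbits by means of a two-sheeted covering of the space of binary quartic forms. For subspaces of codimension $k$ in $PG(m,q)$, the corresponding covering is the Wronski map. In characteristic zero its degree is the number of standard Young tableaux of rectangular shape, by the work of Schubert. In characteristic $p$ the map has base points, and Schubert calculus does not give its degree. We determine the degree for all $k$, $m$ and $p$. It is the number of those tableaux for which every intermediate shape labels a representation of $GL_k(\bC)$ of dimension prime to $p$. The same rule holds when arbitrary ramification is imposed at two points. For $k=2$ and $p$ odd we also show that the Galois group of the covering is the full symmetric group. This gives the asymptotic distribution of the orbits of pencils over the orbits of binary forms.
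\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $C_m$ be the rational normal curve of degree $m$ in $PG(m,q)$, where $q$ is a power of a prime $p$. The group $G=PGL_2(q)$ acts on $C_m$ and hence on $PG(m,q)$. A subspace $\Pi$ of codimension $k$, $1\le k\le m$, is cut out by a $k$-dimensional space $W$ of binary forms of degree $m$.

\begin{prob}\label{prob1}
Describe the $G$-orbits of subspaces of codimension $k$ in $PG(m,q)$.
\end{prob}

The case of lines of $PG(3,q)$ was studied in \cite{BPS,DMP,GL}. It was settled by Ceria and Pavese \cite{CP} for $p=2$, by Kaipa, Patanker and Pradhan \cite{KPP} for $p\ge5$, and by Kaipa and Pradhan \cite{KP} for $p=3$. The method of \cite{KPP}, which builds on a note of Atiyah \cite{Atiyah}, attaches to a line the binary quartic form that records which tangents of $C_3$ the line meets. The orbits of forms are found first and are then lifted to orbits of lines. The lifting depends on the characteristic: the map from lines to forms has two sheets if $p\ge5$, it is birational if $p=3$, and it is not dominant if $p=2$.

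There is such a map for all $k$ and $m$. Put $N=k(m+1-k)$. The Wronskian of $W$ is a binary form of degree $N$, which vanishes at $P$ exactly when $\Pi$ meets the osculating $(k-1)$-space of $C_m$ at $P$. We obtain a $PGL_2$-equivariant rational map between varieties of dimension $N$, the \emph{Wronski map}
\[ \pi:\mathrm{Gr}(k,m+1)\dashrightarrow \bP^N .\]
Any attempt to reduce Problem \ref{prob1} to binary forms starts with the following problem, which is the subject of this work. A map that is not dominant is said to have degree $0$.

\begin{prob}\label{prob2}
Determine the degree of $\pi$ in characteristic $p$.
\end{prob}

\subsection{Earlier work on Problem \ref{prob2}}
In characteristic zero, Eisenbud and Harris \cite{EH} showed that $\pi$ is a finite morphism. Its degree is therefore Schubert's number, the number of standard Young tableaux of the $k\times(m+1-k)$ rectangle. The same is true if $p>m$. For $p\le m$ there can be spaces $W$ with zero Wronskian, such as $\langle 1,x^p\rangle$. These are the non-classical linear series of \cite{SV}. They are base points of $\pi$, and they absorb part or all of Schubert's number.

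Osserman \cite{Oss} solved Problem \ref{prob2} for $k=2$. More generally, he counted the separable rational functions with prescribed ramification indices less than $p$ at general points. For $k<p$ the problem is related to the dormant opers of Mochizuki \cite{Moch} and Wakabayashi \cite{Wak}; see also \cite{Var}. That theory describes $W$ by a single differential equation of order $k$, which is no longer possible when $k>p$. We know of no earlier formula, or conjecture, in that range.

\subsection{Outline of our approach}
We send the roots of the Wronskian to infinity one at a time. In characteristic zero this labels the points of a fibre by tableaux \cite{EH,EG,Pur}. In characteristic $p$ it easily gives a lower bound for the degree. The difficulty is to show that no point of the fibre runs into the base locus. For $k=2$ this was done in \cite[\S6]{Oss} by an explicit calculation with pairs of polynomials.

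We argue by induction on the powers $Q$ of $p$. Suppose that the Hasse derivative of order $Q$ is the first one to degenerate. After rescaling, it becomes a nilpotent linear operator in the limit. The limit objects have an extra one-parameter symmetry, and as a result their Wronskians depend on too few parameters. Rescaling a connection to a Higgs field is an idea of Deligne and Simpson (see \cite{Sim}), and our count of parameters is modelled on Laumon's proof that a general vector bundle is very stable \cite{Lau}. We use no results from these works.

\subsection{Statement of results}
For a partition $\lambda$ with at most $k$ parts, let $S_\lambda(\bC^k)$ be the irreducible representation of $GL_k(\bC)$ with highest weight $\lambda$. Call a standard Young tableau with at most $k$ rows \emph{$p$-good} if, for every $i$, the shape $\lambda$ filled by $1,\dots,i$ satisfies $p\nmid\dim S_\lambda(\bC^k)$. Let $n_p(k,m)$ be the number of $p$-good tableaux of the rectangle with $k$ rows and $m+1-k$ columns. Our main result is:

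\begin{thm}\label{main}
For all $k$, $m$ and $p$, the degree of the Wronski map in characteristic $p$ is $n_p(k,m)$. If this number is nonzero, then the map is separable.
\end{thm}

The detailed result, which allows arbitrary ramification at two points, is Theorem \ref{skew}. Some values appear in Table \ref{table1}, whose first row is the trichotomy described above. Corollary \ref{special} makes the answer explicit in several cases. For example, in characteristic $2$ the Wronski map is birational whenever it is dominant, and a divisibility condition decides when this happens.

\begin{table}[h]
\begin{tabular}{c|cccc}
$(k,m)$ & $p=2$ & $p=3$ & $p=5$ & characteristic $0$\\ \hline
$(2,3)$ & $0$ & $1$ & $2$ & $2$\\
$(2,5)$ & $0$ & $1$ & $13$ & $14$\\
$(3,5)$ & $1$ & $0$ & $21$ & $42$\\
$(4,7)$ & $0$ & $3$ & $1$ & $24024$\\
$(5,7)$ & $1$ & $2$ & $0$ & $6006$
\end{tabular}
\medskip
\caption{Degrees of Wronski maps}\label{table1}
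\end{table}

We now return to Problem \ref{prob1}. Let $\rho_i$ be the proportion of points of $\bP^N(\bF_q)$ that are the image of exactly $i$ subspaces defined over $\bF_q$.

\begin{thm}\label{orbits}
Let $n=n_p(k,m)$. The implied constants below depend only on $m$.
\begin{enumerate}
\item If $n=0$, then $\rho_0=1-O(q^{-1})$.
\item If $n=1$, then $\pi$ restricts to an isomorphism between dense $PGL_2$-invariant open sets. On these sets it matches $G$-orbits and stabilizers.
\item If $n\ge2$, then $\rho_0\ge 1/n-O(q^{-1/2})$ and $\rho_n\ge1/n!-O(q^{-1/2})$.
\item If $k=2$ and $p$ is odd, then the geometric Galois group of $\pi$ is $S_n$, and
\[ \rho_i=\frac1{i!}\sum_{j=0}^{n-i}\frac{(-1)^j}{j!}+O(q^{-1/2})\qquad(0\le i\le n).\]
\end{enumerate}
If $N\ge5$, the number of $G$-orbits of forms lying below exactly $i$ orbits of subspaces is $\rho_iq^{N-3}+O(q^{N-4})$.
\end{thm}

For $m=3$ and $p\ge5$, part (4) says that about half of the quartic forms come from lines. By \cite{KPP}, these are the forms whose apolar invariant is a square. We do not determine the Galois group for $k\ge3$, and we do not list the orbits lying over special forms.

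We fix notation in \S\ref{setup}. The key specialization result is proved in \S\ref{limits}, and Theorem \ref{main} is deduced from it in \S\ref{degree}. The Galois group for $k=2$ is computed in \S\ref{galois}, and Theorem \ref{orbits} is proved in \S\ref{finite}.

\section{Geometric Setup}\label{setup}

All fields have characteristic $p$. We identify binary forms of degree $m$ with polynomials in $x$ of degree at most $m$. The Hasse derivatives are defined by $D^{(a)}x^n=\binom na x^{n-a}$, and they extend to rational functions. They satisfy
\[ D^{(a)}D^{(b)}=\tbinom{a+b}{a}D^{(a+b)},\qquad D^{(a)}(gh)=\sum_{i}D^{(i)}g\,D^{(a-i)}h .\]
We write $[0,r)$ for $\{0,\dots,r-1\}$.

A \emph{$k$-set} is a set $d=\{d_1<\dots<d_k\}$ of nonnegative integers. It corresponds to the partition $\lambda$ with parts $d_i-i+1$, which has size $|d|=\sum d_i-\binom k2$. We write $e\le d$ if $e_i\le d_i$ for all $i$, and $e\lessdot d$ if in addition $|d|=|e|+1$. For $k$-sets $I$ and $d$ let $\Delta_I(d)=\det\bigl(\binom{d_j}{i}\bigr)_{i\in I,\,j\le k}$. By the Vandermonde determinant and Weyl's dimension formula,
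\[ \Delta(d):=\Delta_{[0,k)}(d)=\prod_{i<j}\frac{d_j-d_i}{j-i}=\dim S_\lambda(\bC^k).\]

\begin{definition}
A $k$-set $d$ is \emph{good} if $p\nmid\Delta(d)$. A \emph{good chain} from $e$ to $d$ is a sequence $e\lessdot\dots\lessdot d$ of good $k$-sets. The number of such chains is denoted $n(d/e)$.
\end{definition}

Thus $n_p(k,m)=n(d/e)$ for $e=[0,k)$ and $d=\{m+1-k,\dots,m\}$.

\begin{lem}\label{even}
A $k$-set is good if and only if it is evenly distributed modulo every power $Q$ of $p$, that is, the numbers of its elements in any two residue classes differ by at most $1$.
\end{lem}
\begin{proof}
The exponent of $p$ in $\prod_{i<j}(d_j-d_i)$ is the sum, over $Q=p,p^2,\dots$, of the number of pairs that are congruent modulo $Q$. Each term is minimal exactly when $d$ is evenly distributed modulo $Q$, and $[0,k)$ is evenly distributed modulo every $Q$.
\end{proof}

Let $W$ be a space of polynomials with basis $w_1,\dots,w_k$, and let $z_c$ be its Pl\"ucker coordinates with respect to the monomials, indexed by the $k$-sets $c$. For a $k$-set $I$, the Cauchy--Binet formula gives
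\begin{equation}\label{CB}
W_I:=\det\bigl(D^{(i)}w_j\bigr)_{i\in I,\,j\le k}=\sum_c\Delta_I(c)\,z_c\,x^{|c|-|I|}.
\end{equation}
In particular $W_I(0)=z_I$. The Wronskian is $\Wr(W)=W_{[0,k)}$, and $W$ is \emph{classical} if $\Wr(W)\ne0$. The Wronskian vanishes at $P$ if and only if a nonzero member of $W$ vanishes to order at least $k$ at $P$. The forms with this property are the equations of the osculating $(k-1)$-space of $C_m$ at $P$, which justifies the description of $\pi$ in \S\ref{intro}. The equivariance of $\pi$ is an identity over $\bZ$, and so follows from the case of characteristic zero.

Let $\Omega_d$ be the Schubert cell of spaces $W$ whose nonzero members have $d$ as their set of degrees. Let $\Omega^e$ be the opposite cell, of spaces whose set of vanishing orders at $0$ is $e$. Opposite Schubert cells meet transversally in every characteristic \cite{Rich}. Their intersection $\Omega_{d/e}$ is nonempty if and only if $e\le d$, and it is then smooth of dimension $|d|-|e|$. On $\Omega_{d/e}$ we have $z_ez_d\neq0$, and $z_c=0$ unless $e\le c\le d$. Hence
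\begin{equation}\label{ends}
\Wr(W)=\Delta(e)z_e\,x^{|e|}+\dots+\Delta(d)z_d\,x^{|d|}\qquad(W\in\Omega_{d/e}).
\end{equation}

\section{Limits of classical subspaces}\label{limits}

Let $\bK$ be an algebraically closed field with a non-archimedean absolute value $\|\cdot\|$, valuation ring $\mO$ and residue field $\kappa$. Reduction to $\kappa$ is denoted by a bar. The \emph{reduction} $\overline W$ of a space $W\subset\bK[x]$ is the image of $W\cap\mO[x]$ in $\kappa[x]$. It has the same dimension as $W$.

\begin{prop}\label{key}
Let $e\le d$ be good $k$-sets with $N=|d|-|e|\ge1$. Let $W\in\Omega_{d/e}(\bK)$ have Wronskian $x^{|e|}f$, where $f=1+t_1x+\dots+t_Nx^N\in\mO[x]$. Suppose that $\|t_N\|<1$ and that $\bar t_1,\dots,\bar t_{N-1}$ are algebraically independent over $\bF_p$. Then $\overline W$ is classical, and its Wronskian is $x^{|e|}\bar f$ up to a scalar.
\end{prop}

\subsection{Minors}
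Fix a power $Q\ge1$ of $p$ and put $y=x^Q$. For $a<Q$ the operator $D^{(a)}$ is linear over rational functions of $y$. For any field $K$, the space $K(x)^p$ of vectors $h=(h_0,\dots,h_{p-1})$ has the $K(y)$-basis $x^a\epsilon_b$, where $0\le a<Q$, $0\le b<p$, and the $\epsilon_b$ are the standard vectors. Put $\theta_{a+Qb}(h)=D^{(a)}h_b$. For vectors $u=(u_1,\dots,u_r)$ and an $r$-set $I\subset[0,pQ)$ define the \emph{minor}
\[ [u]_I=\det\bigl(\theta_n(u_i)\bigr)_{n\in I,\,i\le r}\in K(x).\]
The matrix $\bigl(D^{(a)}x^c\bigr)_{a,c<Q}$ is unitriangular. Therefore:
\begin{enumerate}
\item[(M)] The vector of minors of $u$ is obtained from the Pl\"ucker vector of $u$, with respect to the basis $x^a\epsilon_b$, by applying a matrix that is invertible over $\bF_p[x]$.
\end{enumerate}
Put $w(I)=\sum_{n\in I}\lfloor n/Q\rfloor$, and call $\ex(I)=w(I)-w([0,r))\ge0$ the \emph{excess} of $I$. Finally, let $S$ be the nilpotent operator on $K(x)^p$ given by
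\[ (Sh)_b=(b+1)h_{b+1}\quad(b<p-1),\qquad (Sh)_{p-1}=0 .\]

\subsection{A count of parameters}

\begin{lem}\label{count}
Let $L\subset\kappa(x)^p$ be an $S$-stable $\kappa(y)$-subspace of dimension $r\geq 1$. Suppose that there are integers $A'\le A$ and a basis of $L$ whose minors $R_I$ have the following properties.
\begin{enumerate}
\item[(a)] Each $x^{|I|}R_I$ is a linear combination of monomials $x^n$ with $A'\le n\le A$.
\item[(b)] $R_{[0,r)}=x^{A'}f$, where $f\in\kappa[x]$ has no repeated roots and $f(0)=1$.
\item[(c)] $R_I\neq0$ for some $I$ of positive excess.
\end{enumerate}
Then the field generated by the coefficients of $f$ has transcendence degree at most $A-A'-1$ over $\bF_p$.
\end{lem}

\begin{proof}
If $Q=1$, then $S$ is a single Jordan block, so $L=\langle\epsilon_0,\dots,\epsilon_{r-1}\rangle$ and (c) fails. Thus $Q\ge p$.

\emph{Step 1: choice of a basis.} The module $M=L\cap\kappa[x^{\pm1}]^p$ is a direct summand of $\kappa[x^{\pm1}]^p$ over $\kappa[y^{\pm1}]$, free of rank $r$. Give $x^n\epsilon_b$ the degree $n+Qb$. For $h\ne0$ let $\deg h$ and $\ord h$ be the highest and lowest degrees occurring in $h$. Choose a basis $u$ of $M$ that minimizes $\sum(\alpha_i-\beta_i)$, where $\alpha_i=\deg u_i$ and $\beta_i=\ord u_i$.

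The top homogeneous components of the $u_i$ are independent over $\kappa[y^{\pm1}]$. Otherwise there is a combination $\sum c_iy^{n_i}u_i$, with nonzero constants $c_i$ and terms of equal degree, in which the top components cancel. Choose a term of least order and replace the corresponding $u_i$ by the combination. This gives a basis with a smaller sum, a contradiction. In the same way, the bottom components are independent. So for $g_i\in\kappa[y^{\pm1}]$ we have
\begin{equation}\label{reduced}
\begin{aligned}
\deg\textstyle\sum g_iu_i&=\max_i\,(Q\deg_y g_i+\alpha_i),\\
\ord\textstyle\sum g_iu_i&=\min_i\,(Q\ord_y g_i+\beta_i).
\end{aligned}
\end{equation}

We have $R_I=\varphi\,[u]_I$ for some $\varphi\in\kappa(y)$ independent of $I$. Since $M$ is a direct summand, (M) shows that the $[u]_I$ generate the unit ideal of $\kappa[x^{\pm1}]$. Hence $\varphi\in\kappa[y^{\pm1}]$, and $\varphi$ divides $f$ in $\kappa[x^{\pm1}]$. Every nonzero root of $\varphi$, as a function of $x$, is repeated because $p\mid Q$. By (b), $\varphi$ is a monomial, and after multiplying $u_1$ by it we may assume $[u]_I=R_I$.

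The map $\theta_n$ lowers degrees by $n$, and by (M) the top components of the $u_i$ have a nonzero minor. So the highest exponent occurring in the $x^{|I|}[u]_I$ is $\sum\alpha_i-\binom r2$. Likewise the lowest is $\sum\beta_i-\binom r2$. By (a),
\begin{equation}\label{width}
\textstyle\sum(\alpha_i-\beta_i)\le A-A'.
\end{equation}

\emph{Step 2: a parameter space.} Let $\mE$ be the algebra of $r\times r$ matrices whose $(l,i)$ entry is a linear combination of the monomials $y^n$ with
\[\beta_i-\beta_l\le Qn\le\alpha_i-\alpha_l.\]
We regard it as an affine space over $\bF_p$. Its elements have constant determinant, and its unit group $\mE^\times$ is open in $\mE$. The nilpotent elements of $\mE$ form a closed cone. This cone meets the $r$-dimensional space of constant diagonal matrices only in $0$, so its dimension is at most $\dim\mE-r$.

Let $\mA$ be the variety of pairs $(h,\Psi)$, where $\Psi\in\mE$ is nilpotent and $h$ is a row vector whose $i$-th entry lies in the span of $x^{\beta_i},\dots,x^{\alpha_i}$. Then
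\begin{equation}\label{dimA}
\dim\mA\le\textstyle\sum(\alpha_i-\beta_i+1)+\dim\mE-r=\sum(\alpha_i-\beta_i)+\dim\mE .
\end{equation}
To a point of $\mA$ we attach $r$ vectors with $p$ coordinates each. They are the columns of the matrix $u(h,\Psi)$ whose $b$-th row is $y^{-b}h\Psi^b/b!$, for $0\le b<p$. Let $\mA^\circ$ be the open subset on which the minor indexed by $[0,r)$ is nonzero and some minor of positive excess is nonzero.

Our basis $u$ comes from a $\kappa$-point of $\mA^\circ$. Indeed, the nilpotent operator $yS$ preserves $M$, does not raise $\deg$, and does not lower $\ord$. By \eqref{reduced} its matrix $\Psi$ lies in $\mE$. Let $h$ be the row of $0$-th coordinates of the $u_i$. Since the $0$-th coordinate of $S^bu_i$ is $b!$ times the $b$-th coordinate of $u_i$, we get $u=u(h,\Psi)$.

\emph{Step 3: symmetries.} The group $\mE^\times\times\mathbb G_m$ acts on $\mA$ on the right by
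\[(h,\Psi)\cdot(g,c)=(hg,\;c\,g^{-1}\Psi g).\]
This multiplies $u(h,\Psi)$ by $g$ on the right, and its $b$-th row by $c^b$. The minor indexed by $I$ is therefore multiplied by the constant $c^{w(I)}\det g$. In particular $\mA^\circ$ is invariant.

Suppose that $(g,c)$ fixes a point of $\mA^\circ$. Comparing two nonzero minors gives $c^{\ex(I)}=1$ for some $I$ of positive excess. Moreover $c$ determines $g$, because the columns of $u(h,\Psi)$ are independent over the field of rational functions of $y$. So all stabilizers are finite, and all orbits in $\mA^\circ$ have dimension $\dim\mE+1$.

Consider the morphism that sends a point of $\mA^\circ$ to its minor indexed by $[0,r)$, taken up to a scalar. It is defined over $\bF_p$ and constant on orbits. By \eqref{width} and \eqref{dimA}, its image has dimension at most $A-A'-1$. The class of $x^{A'}f$ lies in the image, and $f(0)=1$. The lemma follows.
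\end{proof}

\subsection{Proof of Proposition \ref{key}}
We extend $\|\cdot\|$ to $\bK(x)$ by the Gauss norm, and to vectors by the maximum norm. The Hasse derivatives do not increase the norm, and they commute with reduction. Choose the basis of $W$ so that $\Wr(W)=x^{|e|}f$. By \eqref{ends}, $z_d=t_N/\Delta(d)$, so $\|z_d\|<1$. Hence \eqref{CB} shows that
\begin{equation}\label{range}
x^{|I|}W_I\in\langle x^{|e|},\dots,x^{|d|}\rangle,\quad\text{and its coefficient of $x^{|d|}$ has norm }<1 .
\end{equation}

For a power $Q$ of $p$, let $B_Q$ be the largest multiple of $Q$ that is less than $k$. Let $\mI_Q$ be the family of $k$-sets $I$ with $[0,B_Q)\subset I\subset[0,B_Q+Q)$. We prove by induction on $Q$ that
\begin{equation}\label{claim}
\|W_I\|\le1\qquad\text{for all }I\in\mI_Q .
\end{equation}
This will suffice. For large $Q$ the family $\mI_Q$ contains every $I$ with $W_I\ne0$, so all the $z_I=W_I(0)$ lie in $\mO$. Reducing \eqref{CB} for $I=[0,k)$ shows that the $\bar z_I$ are not all zero. They are therefore the Pl\"ucker coordinates of $\overline W$, and $\Wr(\overline W)=x^{|e|}\bar f$.

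For $Q=1$ the family consists of $[0,k)$ alone, and \eqref{claim} holds. Assume it for $Q$. Put $y=x^Q$, $B=B_{pQ}$ and $r=k-B$, so that $1\le r\le pQ$. For an $r$-set $I\subset[0,pQ)$ let $I^+=[0,B)\cup(B+I)$. The sets $I^+$ are the members of $\mI_{pQ}$, and $|I^+|=|I|$. Also, $I^+\in\mI_Q$ if and only if $\ex(I)=0$.

\emph{Step 1: a subspace with minors $W_{I^+}$.} Let $\mV=W\otimes_\bK\bK(y)$. Define $\bK(y)$-linear maps
\[\psi_b:\mV\to\bK(x),\qquad \psi_b(w\otimes g)=g\,D^{(Qb)}w\qquad(b\ge0).\]
By Lucas' theorem, $D^{(a)}\psi_b(w\otimes1)=D^{(a+Qb)}w$ for $a<Q$. Let $b_0=B/Q$, which is a multiple of $p$. Consider the map $(\psi_b)_{b<b_0}$ from $\mV$ to the $B$-dimensional $\bK(y)$-space $\bK(x)^{b_0}$. Up to a unitriangular factor, as in (M), its matrix consists of the first $B$ rows of the Wronskian matrix of $W$. It is therefore surjective, and its kernel $\mV_0$ has dimension $r$.

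Choose a basis $v_1,\dots,v_k$ of $\mV$ whose last $r$ members span $\mV_0$. For $v\in\mV_0$ put $u(v)=(\psi_{b_0+b}\,v)_{0\le b<p}\in\bK(x)^p$, and let $u_i=u(v_{B+i})$. The matrix $(D^{(a)}\psi_b\,v_j)$, with rows indexed by $a+Qb\in I^+$, has determinant $W_{I^+}$ times a factor in $\bK(y)^\times$ that comes from the change of basis. It is also block triangular. One diagonal block has determinant $[u]_I$. The other is independent of $I$, and by the previous paragraph its determinant lies in $\bK(y)^\times$. After rescaling $v_k$ we thus have
\[ [u]_I=W_{I^+}\qquad\text{for all } I .\]
Let $L=u(\mV_0)$ be the span of the $u_i$.

Put $\partial=D^{(Q)}$, and let $\nabla=1\otimes d/dy$ on $\mV$. For $g\in\bK(y)$ and $h\in\bK(x)$, the product rule reads $\partial(gh)=g\,\partial h+(dg/dy)h$. Also $\partial D^{(Qb)}=(b+1)D^{(Qb+Q)}$. Hence
\[ \partial\psi_b=(b+1)\psi_{b+1}+\psi_b\nabla .\]
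As $p\mid b_0$, it follows that $\nabla$ preserves $\mV_0$ and that $u(\nabla v)=(\partial-S)u(v)$, where $\partial$ acts on each coordinate. So $L$ is stable under $\partial-S$.

\emph{Step 2: rescaling.} Suppose that \eqref{claim} fails for $pQ$. Then $\|W_{I^+}\|>1$ for some $I$, and such an $I$ has positive excess. Choose $\mu\in\bK$ with
\[ \max_{\ex(I)>0}\|\mu\|^{\ex(I)}\,\|W_{I^+}\|=1 .\]
Then $0<\|\mu\|<1$. Let $L_\mu$ be the image of $L$ under $(h_b)\mapsto(\mu^bh_b)$. It is stable under $\mu\partial-S$, and it has a basis with minors $R_I=\mu^{\ex(I)}W_{I^+}$. All the $R_I$ have norm at most $1$; for $\ex(I)=0$ this is the induction hypothesis.

The basis $x^a\epsilon_b$ is orthonormal over $\bK(y)$. By (M), the Pl\"ucker vector of our basis of $L_\mu$ has norm $1$. Put the basis in echelon form with respect to a Pl\"ucker coordinate of norm $1$, and rescale one vector to restore the Pl\"ucker vector. The new basis has entries of norm at most $1$. We see that the reductions of the vectors of norm at most $1$ in $L_\mu$ form an $r$-dimensional $\kappa(y)$-space $\overline L$, having a basis with minors $\overline R_I$. Since $\|\mu\|<1$, the space $\overline L$ is stable under $S$.

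We apply Lemma \ref{count} to $\overline L$, with $A'=|e|$ and $A=|d|-1$. Condition (a) follows from \eqref{range}. Condition (b) holds because $\overline R_{[0,r)}=x^{|e|}\bar f$ and $\bar f$ has algebraically independent nonconstant coefficients. Condition (c) holds by the choice of $\mu$. So $\bF_p(\bar t_1,\dots,\bar t_{N-1})$ has transcendence degree at most $N-2$. This contradiction proves \eqref{claim} for $pQ$. \qed

\section{The degree of the Wronski map}\label{degree}

Let $t_1,t_2,\dots$ be indeterminates, and put
\[ f_N=1+t_1x+\dots+t_Nx^N,\qquad \bL_N=\bF_p((t_1))\cdots((t_N)).\]
For $k$-sets with $|d|-|e|=N\ge0$, let $\Phi(d/e)$ be the scheme over $\bF_p(t_1,\dots,t_N)$ of all $W\in\Omega_{d/e}$ whose Wronskian is a nonzero multiple of $x^{|e|}f_N$.

\begin{thm}\label{skew}
The scheme $\Phi(d/e)$ is finite and geometrically reduced. It has exactly $n(d/e)$ geometric points, and all of them are defined over $\bL_N$.
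\end{thm}

\begin{proof}
If $e\not\le d$, or if one of $d$ and $e$ is not good, then $n(d/e)=0$, and $\Phi(d/e)$ is empty by \eqref{ends}. So let $e\le d$ be good. We use induction on $N$. For $N=0$, the scheme is the single reduced point $\langle x^{e_1},\dots,x^{e_k}\rangle$.

Let $N\ge1$, and let $c\lessdot d$ be obtained by lowering $d_i$. The open subset $z_c\ne0$ of the closure of $\Omega_d$ is the affine space of bases
\begin{equation}\label{chart}
w_j=x^{c_j}+\sum_{b\notin c,\ b\le d_j}\gamma_{jb}\,x^b\qquad(1\le j\le k).
\end{equation}
In it, $\Omega_c$ is the hyperplane $\tau=0$, where $\tau=\gamma_{i,d_i}=z_d/z_c$. The complement of this hyperplane lies in $\Omega_d$. Let $Y_c$ be the intersection of this affine space with $\Omega^e$. By transversality, $Y_c$ is smooth of dimension $N$ along the smooth divisor $\Omega_{c/e}=\{\tau=0\}$. Define $T:Y_c\to\bA^N$ by
\[ \Wr(W)=\Delta(e)z_e\,x^{|e|}\,(1+T_1x+\dots+T_Nx^N).\]
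As $d$ is good, $T_N$ is a unit times $\tau$.

Let $W_0\in\Phi(c/e)$. By induction, the map $(T_1,\dots,T_{N-1})$ on $\Omega_{c/e}$ is \'etale at $W_0$. Hence $T$ is \'etale at $W_0$. By Hensel's lemma, $W_0$ lifts uniquely to a point $W\in Y_c(\bL_{N-1}[[t_N]])$ with $T(W)=(t_1,\dots,t_N)$. Here $\tau\neq0$, so $W$ is a geometrically reduced isolated point of $\Phi(d/e)$. In this way we obtain
\[\sum_{c\lessdot d}n(c/e)=n(d/e)\]
distinct points over $\bL_N$.

Conversely, let $\bK$ be an algebraic closure of $\bL_N$, with the $t_N$-adic absolute value, and let $W\in\Phi(d/e)(\bK)$. By Proposition \ref{key}, the Wronskian of $\overline W$ is a nonzero multiple of $x^{|e|}f_{N-1}$. Now $\overline W\in\Omega_{c/e'}$ for some $c\le d$ and $e'\ge e$. By \eqref{ends} we have $|e'|\le|e|$ and $|c|\ge|d|-1$, and $c\ne d$ because $d$ is good. Hence $e'=e$, $c\lessdot d$ and $\overline W\in\Phi(c/e)$. So $W$ is a point of $Y_c(\mO)$ lifting $\overline W$. Since $T$ is \'etale at $\overline W$, it is the lift constructed above.
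\end{proof}

\subsection{Proof of Theorem \ref{main}}
Take $e=[0,k)$ and $d=\{m+1-k,\dots,m\}$. By \eqref{CB}, the constant and top coefficients of the Wronskian are $z_e$ and $z_d$. Thus $\Phi(d/e)$ is the generic fibre of $\pi$, and Theorem \ref{skew} applies. \qed

\subsection{Special cases}

\begin{cor}\label{special}
Let $N=k(m+1-k)$.
\begin{enumerate}
\item If $p\mid k$, then $\pi$ is not dominant.
\item If $k<p$, then $\deg\pi$ is the number of tableaux of the rectangle all of whose intermediate shapes satisfy $\lambda_1-\lambda_k\le p-k$.
\item If $k+1$ is a power of $p$, then $\pi$ is birational for every $m$.
\item Let $p=2$ and let $k$ be odd. Put $k_0=k$, and while $k_j>1$ put $k_{j+1}=Q_j-k_j$, where $Q_j$ is the least power of $2$ exceeding $k_j$. Then $\pi$ is birational if every $k_j$ divides $N$, and otherwise $\pi$ is not dominant.
\end{enumerate}
\end{cor}

\begin{proof}
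Part (1) holds because the first shape has dimension $k$. Assume $p\nmid k$, and let $Q>k$ be a power of $p$. Along a good chain starting at $[0,k)$ the elements stay distinct modulo $Q$, by Lemma \ref{even}. Hence $d_k-d_1<Q$ throughout. For $Q=p$ this gives (2), since a set with $d_k-d_1<p$ is good.

Reduction modulo $Q$ identifies these chains with the chains of $k$-subsets of $\bZ/Q$ that start at a fixed arc, advance one element by $1$ at each step, and stay evenly distributed modulo every divisor of $Q$. Replacing each subset by the negative of its complement turns them into the chains for $Q-k$. Suppose that the set $d$ reached after $N$ steps reduces to an arc. Then it arises from $k$ consecutive integers by adding $Q$ to the first $i$ of them, where $0\le i<k$, and $N\equiv iQ\pmod k$. Thus $d$ consists of consecutive integers if and only if it reduces to an arc and $k\mid N$. Taking $Q=k+1$ gives (3).

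For (4) we show, by induction on odd $k$, that there is one good chain of each length $N$, and that it ends in consecutive integers if and only if every $k_j$ divides $N$. This is clear for $k=1$. For $k>1$ take $Q=Q_0$, so that $k_1<Q/2$. The sets in the chain for $k_1$ have diameter less than $Q/2$. Such a set reduces to an arc modulo $Q$ only if it consists of consecutive integers. The previous paragraph now completes the induction.
\end{proof}

The number in (2) is a Verlinde number for $\mathfrak{sl}_k$ at level $p-k$. It is also the dimension of an irreducible modular representation of $S_N$ \cite{Kle,Mat}. For $k=2$ it is Osserman's number \cite{Oss}, the number of closed walks of length $2m-2$ from an end of a path with $p-1$ vertices. For $k=m$ there is only one tableau, and Theorem \ref{main} says that $\pi$ is birational exactly when $p$ divides none of the $\binom mi$. This is the condition studied in the appendix of \cite{KPP}.

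\section{The Galois group for pencils}\label{galois}

In this section $k=2$ and $p\ge5$. We write $\Phi_d$ for the set of geometric points of $\Phi(d/\{0,1\})$. For $d=\{a,b\}$ we have $\Delta(d)=b-a$, and $\Phi_d$ is nonempty if and only if $b-a<p$. We call such $d$ \emph{admissible}. Let $E_N\subset\bL_N$ be the field generated over $\bF_p(t_1,\dots,t_N)$ by the points of all the $\Phi_d$ with $|d|=N$. Let $\Gamma_N$ be its Galois group over $\bF_p(t_1,\dots,t_N)$.

\begin{thm}\label{sym}
We have $\Gamma_N=\prod_{|d|=N}\Sym(\Phi_d)$.
\end{thm}

In characteristic zero, the monodromy of Wronski maps has been studied through operations on tableaux \cite{Pur,LR}. We use instead a local calculation at the points where two roots of the Wronskian are at infinity.

\begin{proof}
For $N\le2$ each $\Phi_d$ has one element. Let $N\ge3$ and use induction. The proof of Theorem \ref{skew} shows that $E_N\subset E_{N-1}((t_N))$, and it identifies $\Phi_d$ with the disjoint union of the $\Phi_c$ for $c\lessdot d$. Acting on coefficients, $\Gamma_{N-1}$ becomes a subgroup of $\Gamma_N$, which acts on each $\Phi_d$ through this decomposition.

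\emph{Step 1: local equations.} Put
\[ s_1=t_{N-1}/t_{N-2},\quad s_2=t_N/t_{N-2},\quad \sigma=s_2/s_1,\quad R=E_{N-2}[[s_1,\sigma]]\subset\bL_N .\]
Let $c=\{a,b\}$ be admissible with $|c|=N-2$, let $\delta=b-a$, and let $W_0\in\Phi_c$. Suppose that a good chain of two steps leads from $c$ to $d$. We find the points of $\Phi_d$ that specialize to $W_0$. Their number is $n(d/c)$.

We enlarge the normalized basis $w_1=x^a+\alpha x^{a-1}+\cdots$, $w_2=x^b+\beta x^{b-1}+\cdots$ of a point of $\Omega_c$ by two coordinates $u$ and $v$, as in the following table. Here $\alpha=0$ if $a=0$, and $F_i$ denotes the coefficient of $x^i$ in the Wronskian.
\[
\begin{array}{l|c|c|c|c}
d&\text{added to }w_1&\text{added to }w_2&F_N&F_{N-1}\\ \hline
\{a,b+2\}&0&ux^{b+2}+vx^{b+1}&(\delta+2)u&(\delta+1)v+u(\cdots)\\
\{a+2,b\}&ux^{a+2}+vx^{a+1}&0&(\delta-2)u&(\delta-1)v+u(\cdots)\\
\{a+1,a+2\}&ux^{a+2}&vx^{a+2}&-u&2v\\
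\{a+1,b+1\}&ux^{a+1}&vx^{b+1}&\delta uv&(\delta-1)u+(\delta+1)v
\end{array}
\]
In the third row $\delta=1$, and in the fourth $\delta\ge2$. Impose the condition that the part of the Wronskian of degree at most $N-2$ be proportional to $f_{N-2}$. The Wronski map on $\Omega_c$ is \'etale at $W_0$, so this condition expresses the other coordinates as power series in $u$ and $v$ over $E_{N-2}$. It remains to solve
\[ s_1=F_{N-1}/F_{N-2},\qquad s_2=F_N/F_{N-2}.\]

In the first three rows, these two functions are formal coordinates in place of $u$ and $v$. In the fourth row with $\delta=p-1$, the same is true of $s_1$ and $\sigma$. In these cases we obtain the one required point, and it is defined over $R$.

There remains the fourth row with $2\le\delta\le p-2$, where $n(d/c)=2$. Here
\[F_{N-2}=\delta+(\delta-2)\beta u+(\delta+2)\alpha v.\]
Put $u'=\delta(\delta-1)u/F_{N-2}$, $v'=\delta(\delta+1)v/F_{N-2}$ and $\xi=u'-v'$. The equations become $\delta s_1=u'+v'$ and $(\delta^2-1)s_2=u'v'F_{N-2}/\delta$. In the coordinates $s_1$ and $\xi$, the second one reads
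\[ 4(\delta^2-1)s_2=(\delta^2s_1^2-\xi^2)\bigl(1+\tfrac12\eta s_1+\eta'\xi+\text{terms of order}\ge2\bigr),\]
where $\eta'$ is a constant and
\[ \eta=\eta(W_0)=\frac{\delta-2}{\delta-1}\,\beta(W_0)+\frac{\delta+2}{\delta+1}\,\alpha(W_0).\]
The derivative of the right side with respect to $\xi$ vanishes along a curve $\xi=O(s_1^2)$. Completing the square, we find a formal coordinate $Z$ in place of $\xi$ such that
\[ 4(\delta^2-1)s_2=H(s_1)-Z^2,\qquad H(s_1)=\delta^2s_1^2\bigl(1+\tfrac12\eta s_1\bigr)+O(s_1^4).\]
So the two points over $W_0$ are given by $Z=\pm\sqrt{s_1\ell_{W_0}}$, where
\[ \ell_{W_0}=H(s_1)/s_1-4(\delta^2-1)\sigma \]
is a prime element of $R$. For $s_2=0$ they become the two solutions of $uv=0$. Thus one lies in the part $\Phi_{\{a+1,b\}}$ of $\Phi_d$, and the other lies in the part $\Phi_{\{a,b+1\}}$.

\emph{Step 2: the primes $\ell_{W_0}$ are pairwise non-associate.} The ideal $(\ell_{W_0})$ determines the series $H/(\delta^2-1)$, and hence $\delta^2\bmod p$ and $\eta(W_0)$. The parity of $\delta$ is fixed by $N$, and $\delta$ and $p-\delta$ have opposite parities. So the ideal determines $\delta$, and therefore $c$. It remains to show that $\eta$ is injective on $\Phi_c$.

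If $a=0$, then $\Phi_c$ has one element. Let $a\ge1$. Since $\Gamma_{N-2}$ acts on $\Phi_c$ as the full symmetric group, $\eta$ is either injective or constant. The function
\[(\delta-1)\beta+(\delta+1)\alpha=\delta\,t_{N-3}/t_{N-2}\]
is constant on $\Phi_c$. The determinant of $\eta$ and this function, as linear forms in $\beta$ and $\alpha$, is $-4/(\delta^2-1)\ne0$. So if $\eta$ is constant, then $\alpha$ is constant. But by \eqref{chart}, $\alpha=1/\tau$ has a pole at $t_{N-2}=0$ on the part $\Phi_{\{a-1,b\}}$ of $\Phi_c$, while it is regular there on the part $\Phi_{\{a,b-1\}}$. Both parts are nonempty, because $2\le\delta\le p-2$. Hence $\eta$ is injective.

\emph{Step 3: generation.} By Step 2, the elements $s_1\ell_{W_0}$ are independent modulo squares in the fraction field of the factorial ring $R$. So some automorphism over this field changes the sign of one prescribed square root and of no other. It induces an element of $\Gamma_N$ that interchanges the two points over $W_0$ and fixes all other points of all the $\Phi_d$.

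The sets $d$ with two admissible predecessors $c'$ and $c''$ are exactly those in the last case of Step 1. For such a $d$, conjugating our transposition by $\Gamma_{N-1}$ gives every transposition of a point of $\Phi_{c'}$ with a point of $\Phi_{c''}$. These generate the factor $\Sym(\Phi_d)$.

Every other admissible $d$ has a single admissible predecessor $c$, and $\Phi_d=\Phi_c$. Two such sets $d$ have the same predecessor $\{a,b\}$ only if $b-a=2$ and $a=0$, which is excluded since $N\ge3$. Thus $\Gamma_{N-1}$ maps onto the product of the remaining factors, and the theorem follows.
\end{proof}

\section{$PGL_2(q)$-orbits over $\bF_q$}\label{finite}

\subsection*{Proof of Theorem \ref{orbits}}
If $n=0$, the image of $\pi$ lies in a hypersurface. This can happen only for the finitely many primes $p\le m$, and (1) follows.

Let $n\ge1$. By Theorem \ref{main}, there is a largest dense open set $U\subset\bP^N$ over which $\pi$, restricted to the classical subspaces, is finite and \'etale of degree $n$. It is $PGL_2$-invariant and defined over $\bF_p$. This proves (2).

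By Theorem \ref{skew}, the Galois closure of the covering embeds in $\bL_N$, and $\bF_p$ is algebraically closed in $\bL_N$. The arithmetic and geometric Galois groups are therefore the same group $\Gamma\subset S_n$. It is transitive because the Grassmannian is irreducible. By the Chebotarev theorem for varieties \cite{Lang}, $\rho_i$ differs by $O(q^{-1/2})$ from the proportion of elements of $\Gamma$ with exactly $i$ fixed points. The constant can be chosen to depend only on $m$, because for all but finitely many $p$ the covering is the reduction of a single covering in characteristic zero.

The identity has $n$ fixed points. For $n\ge2$, a proportion at least $1/n$ of the elements of a transitive group of degree $n$ have no fixed point \cite{CC}. This proves (3). In (4) we have $n=1$ if $p=3$, and $\Gamma=S_n$ by Theorem \ref{sym} if $p\ge5$. The stated sum is the proportion of permutations in $S_n$ with exactly $i$ fixed points.

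Finally, let $N\ge5$. A general set of $N$ points of $\bP^1$ has no automorphisms, so only $O(q^{N-1})$ forms have a nontrivial stabilizer. Forms with at least three distinct roots have stabilizers of order at most $N!$, and the other forms make up $O(1)$ orbits. So there are $O(q^{N-4})$ orbits with nontrivial stabilizer. If the stabilizer of $f$ is trivial, the orbits of subspaces over $G\cdot f$ correspond bijectively to the subspaces over $f$. Dividing by $|G|=q^3-q$ gives the last assertion. \qed

\end{document}
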